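\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ff}{F^{\rm full}}
\newcommand{\tm}{t_{\min}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\title{Non-perturbative Refined Topological String Partition Function\\ on the $U(N)$ ${\cal N}=2^*$ Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from the instanton sum of five dimensional $U(N)$ gauge theory with a massive adjoint hypermultiplet, we construct the non-perturbative topological string partition function in the holomorphic limit, for every rank $N$ and two independent real $\Omega$-background parameters. For $N\ge2$ the main difficulty is the sum over curve classes. We prove that the refined BPS invariants, summed in absolute value over all spins, grow at most exponentially with the degree. The proof combines the blowup equations with the Euclidean algorithm. It follows that the contour integral formula of Hattab and Palti, as refined by Chuang, converges at large volume for all real non-zero couplings. The result is smooth in the couplings and has the genus expansion as its asymptotic series. We evaluate the non-perturbative corrections and show that, for one deformation parameter, Alim's product of conifold factors converges absolutely to the same function. For $N\ge 2$ the restriction to real couplings cannot be dropped.
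\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

The genus expansion $\sum_g F_g\lambda^{2g-2}$ of the topological string computes gravitational F-terms of type II compactifications \cite{BCOV,AGNT}, but it is in general divergent. The Gopakumar-Vafa (GV) formula \cite{GV} reorganizes it as a sum over M2-branes wrapped on curves of the Calabi-Yau (CY) threefold. This still does not define a function of a real coupling, since there are poles at all rational values of $\lambda/2\pi$.

In \cite{HP}, Hattab and Palti replaced the contribution of each curve class by a contour integral in the Schwinger parameter. The contour encloses further poles, whose residues are non-perturbative in $\lambda$. Chuang \cite{Chuang} extended the formula to two deformation parameters and matched it with the trans-series of \cite{AMP}.

A second proposal is due to Alim \cite{Alim}. It is an infinite product of shifted copies of the Borel-summed resolved conifold partition function of \cite{ASTT}, and its non-perturbative part depends on the genus zero GV invariants alone.

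Antoniadis and Samsonyan \cite{AS} evaluated both proposals on the geometry that engineers the five dimensional ($5D$) $U(1)$ ${\cal N}=2^*$ theory with one deformation parameter, and found that they agree. A two-parameter completion of this Abelian theory by triple sine functions appears in \cite{LV}, and the fibre classes of elliptic threefolds were Borel summed in \cite{BT}. In these examples the BPS invariants and the spins are bounded, so the sum over classes is elementary.

The non-Abelian theory is engineered by a CY with compact four-cycles \cite{HIV,Mstrings}. Its BPS states have unbounded spin, and the formulae of \cite{HP,Chuang,Alim} are formal sums until their convergence is established. The convergence theorems for Nekrasov functions in \cite{FM,ABT,LF} do not give this. They concern the partition function, in four dimensions or with the $5D$ equivariant parameters off the unit circle. What is needed is a bound on its \emph{logarithm} which is uniform on the unit circle, where the poles are dense. The corresponding difficulty for compact threefolds is discussed in Appendix C of \cite{AKP}.

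Here we solve this problem for the $U(N)$ ${\cal N}=2^*$ theory, and so extend the result of \cite{AS} to all ranks and two deformation parameters. The central result is the exponential bound \eqref{bound} on the refined BPS invariants. In Section \ref{sec2} we deduce from it that the non-perturbative free energy exists in the domain \eqref{domain} for all real non-zero couplings, with no Diophantine condition. We then compute its non-perturbative part, compare it with \cite{Alim} and determine its weak coupling expansion. The bound is proved in Section \ref{sec3} from the blowup formula of \cite{KLT}. Blowup equations are a standard tool for proving regularity of the free energy and for computing BPS invariants \cite{NY1,NY2,HSW}; the new step is an estimate which reduces all spins to genus zero. The Appendix treats genus zero and complex couplings.

\section{Partition functions}\label{sec2}

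Let $R$ be the radius of the fifth dimension, $m$ the adjoint mass and $\epsilon_{1,2}$ the deformation parameters. We write $\lambda_i=\epsilon_iR$, $T_i=e^{i\lambda_i}$, $Q_m=e^{-mR}$, and denote the exponentiated Coulomb parameters by $e_1,\dots,e_N$. The instanton partition function is a sum over $N$-tuples of Young diagrams \cite{Nek,NY1},
\begin{equation}\label{Z}
Z=\sum_{\vec Y}\big(\bQ\,Q_m^{1-N}\big)^{|\vec Y|}\prod_{a,b=1}^N\ \prod_{w\in\cN_{ab}}\theta\Big(w\,\frac{e_b}{e_a}\Big),\qquad \theta(w)=\frac{1-Q_mw}{1-w}.
\end{equation}
Here $w$ runs over the monomials of
\begin{equation}\label{Nab}
\cN_{ab}=K_b+T_1T_2K_a^*-(1-T_1)(1-T_2)K_a^*K_b,\qquad K_a=\sum_{(i,j)\in Y_a}T_1^{1-i}T_2^{1-j},
\end{equation}
and the star inverts $T_1$ and $T_2$. After cancellations, $\cN_{ab}$ is a sum of $|Y_a|+|Y_b|$ monomials $T_1^uT_2^v$ with $|u|,|v|\le|\vec Y|$. For $N=1$ the sum is known in closed form \cite{PS},
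\begin{equation}\label{U1}
\log Z_{U(1)}=\sum_{n\ge1}\frac{\bQ^n(1-Q_m^nT_1^n)(1-Q_m^nT_2^n)}{n(1-T_1^n)(1-T_2^n)(1-\bQ^nQ_m^n)},
\end{equation}
and its restriction to $T_1T_2=1$ is the case studied in \cite{AS}. We leave out the constant maps and the zero-instanton factor. The latter contains finitely many curve classes and does not affect convergence.

To pass to the topological string we set $e_{a+1}/e_a=Q_mV_a$. The $N+1$ exponentiated K\"ahler parameters are $\bQ,Q_m,V_1,\dots,V_{N-1}$. For a class $\beta=(k,k_m,d_1,\dots,d_{N-1})$ with non-negative entries, let $|\beta|$ be the sum of the entries and
\[
x^\beta=\bQ^kQ_m^{k_m}\prod_aV_a^{d_a}=e^{-t_\beta},
\]
with $t_\beta$ linear in $\beta$. If $a<b$, the monomial $\rho=e_b/e_a$ is divisible by $Q_m$, and
\begin{equation}\label{large}
\theta(w/\rho)=Q_m\,\frac{1-w^{-1}\rho/Q_m}{1-w^{-1}\rho}.
\end{equation}
These prefactors $Q_m$ cancel the factor $Q_m^{(1-N)|\vec Y|}$ in \eqref{Z}. Thus $Z$ is a power series in the $x^\beta$, equal to $Z_{U(1)}^N$ at $V=0$. Its logarithm has the refined GV form \cite{HIV}
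\begin{equation}\label{GVform}
F=\log Z=\sum_\beta\sum_{n\ge1}\frac{x^{n\beta}}{n}\,\frac{f_\beta(T_1^n,T_2^n)}{(1-T_1^n)(1-T_2^n)},\qquad
f_\beta=\sum_{u,v}\Omega_{\beta;u,v}T_1^uT_2^v,
\end{equation}
where the $f_\beta$ are Laurent polynomials with integer coefficients and only classes with $k\ge1$ occur. Physically, $f_\beta$ is the $SU(2)_L\times SU(2)_R$ character of the M2-brane states, up to a factor $\pm\sqrt{T_1T_2}$ and shifts of the K\"ahler parameters by $\pm i(\lambda_1+\lambda_2)/2$. For real $\lambda_i$ these shifts are imaginary and play no role in our estimates.

Mathematically, \eqref{GVform} is an instance of Okounkov's factorization lemma (\cite[Lemma 5.3.4]{Ok}, with details in \cite{Ren}). Consider equivariant $\mathbb Z/2$-graded sheaves ${\cal F}_k$ on the symmetric powers $S^k\mathbb C^2$, such that ${\cal F}_{k+l}$ is identified with ${\cal F}_k\boxtimes{\cal F}_l$ over disjoint configurations, associatively and commutatively. The lemma states that $\sum_k\bQ^k\chi({\cal F}_k)$ is the plethystic exponential of the Euler characteristic of a series of K-theory classes on $\mathbb C^2$. Each such Euler characteristic is a Laurent polynomial divided by $(1-T_1)(1-T_2)$. Now \eqref{Z} is the localization formula on the space of $N$-tuples of finite subschemes $\xi_a\subset\mathbb C^2$. The integrand is the graded symmetric algebra of a sum of shifted copies of the cotangent bundle, of $H^0({\cal O}_{\xi_a})$, of $R\mathrm{Hom}({\cal O}_{\xi_b},{\cal O}_{\xi_a})$ and of their duals, see \eqref{Nab} and \eqref{large}. All of these are additive under disjoint union. The direct images on $S^k\mathbb C^2$ therefore factorize, and the lemma applies degree by degree in $Q_m$ and $V_a$.

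The spins grow at most quadratically:
\begin{equation}\label{degree}
\Omega_{\beta;u,v}=0\quad\text{unless}\quad |u|,|v|\le2|\beta|^2 .
\end{equation}
Indeed, the factors with $a=b$ in \eqref{Z} stay bounded as $T_1^{\pm1}\to\infty$. In the other factors, each power of a monomial $w$ comes with at least one $V_a$. So the coefficient of $x^\beta$ in $Z$ is $O(|T_1|^{\pm|\beta|^2})$. This property is preserved by products and by raising all variables to the $n$-th power, and hence it passes to $f_\beta/(1-T_1)(1-T_2)$. The same holds for $T_2$.

Our main estimate, proved in Section \ref{sec3}, is the following.

\medskip\noindent\textbf{Theorem.} \emph{For every $N$ there is a constant $c_N>0$ such that, for all $\beta$,}
\begin{equation}\label{bound}
\|f_\beta\|:=\sum_{u,v}|\Omega_{\beta;u,v}|\le e^{c_N|\beta|}.
\end{equation}

We now take $\lambda_1,\lambda_2$ real and non-zero. The prescription of \cite{HP,Chuang} replaces \eqref{GVform} by
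\begin{equation}\label{full}
\Ff=\sum_\beta\int_{\cal C}\frac{ds}{s}\,\frac{e^{-st_\beta}}{1-e^{-2\pi is}}\,
\frac{f_\beta(e^{i\lambda_1s},e^{i\lambda_2s})}{(1-e^{i\lambda_1s})(1-e^{i\lambda_2s})},
\end{equation}
where ${\cal C}$ runs counterclockwise around all poles on the positive real axis and excludes $s=0$.\footnote{For a non-zero $B$-field, \cite{HP,Chuang} reduce $\im t_\beta$ to the interval $[0,2\pi)$. We continue analytically from real $t$ instead. The estimate \eqref{term} holds for either choice.} The first pole is at $s_*=\min(1,2\pi/|\lambda_1|,2\pi/|\lambda_2|)$. Let $\tm$ be the smallest real part among the $N+1$ K\"ahler parameters. We claim that \emph{in the domain}
\begin{equation}\label{domain}
s_*\,\tm>c_N
\end{equation}
\emph{the series \eqref{full} converges absolutely and locally uniformly, to a function which is holomorphic in the K\"ahler parameters and $C^\infty$ in $\lambda_1,\lambda_2$.}

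To see this, choose $s_0<s_*$ with $s_0\tm>c_N$. For the class $\beta$, take ${\cal C}$ to be the boundary of the half-strip
\[
\re s\ge s_0,\qquad |\im s|\le|\beta|^{-2}.
\]
Let $C$ denote constants which are independent of $\beta$ and locally uniform in the parameters. On this contour $|f_\beta|\le C\|f_\beta\|$ by \eqref{degree}, and $|e^{-st_\beta}|\le Ce^{-|\beta|\tm\re s}$. Each of the three factors $1-e^{(\cdots)}$ in the denominator has modulus at least $|\beta|^{-2}/C$. By \eqref{bound}, the $\beta$ term of \eqref{full} is at most
\begin{equation}\label{term}
C|\beta|^6\,\|f_\beta\|\,e^{-s_0\tm|\beta|}\le C|\beta|^6e^{-(s_0\tm-c_N)|\beta|}.
\end{equation}
This is summable over $\beta$. A derivative in $\lambda_i$ costs a factor $C|s||\beta|^2$ under the integral, so all differentiated series converge too. This proves the claim. In particular $\Ff$ is smooth at rational values of $\lambda_i/2\pi$, where individual terms of \eqref{GVform} are infinite.

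Next we separate the non-perturbative part. Suppose that the pairwise ratios of $2\pi,\lambda_1,\lambda_2$ are irrational and not Liouville numbers, which holds for almost all couplings. The poles $s=n$, $s=2\pi n/|\lambda_1|$ and $s=2\pi n/|\lambda_2|$ are then simple. Each integral equals its sum of residues, since the half-strip can be closed by far away vertical segments at a fixed distance from the poles. The $n$-th residue in each family is bounded by a power of $n$ times $e^{(c_N-ns_*\tm)|\beta|}$. The three families therefore converge separately and absolutely in \eqref{domain}. The first gives $F$, and we obtain
\begin{equation}\label{refined}
\begin{gathered}
\Ff=F+F^{(1)}+F^{(2)},\\
F^{(1)}=-\operatorname{sgn}(\lambda_1)\sum_{n\ge1}\frac1n\left.
\frac{\sum_\beta e^{-st_\beta}f_\beta(1,e^{i\lambda_2s})}{(1-e^{-2\pi is})(1-e^{i\lambda_2s})}\right|_{s=2\pi n/|\lambda_1|}.
\end{gathered}
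\end{equation}
Transposing the Young diagrams shows that $f_\beta$ is symmetric in $T_1,T_2$, so $F^{(2)}$ follows by exchanging $\lambda_1$ and $\lambda_2$. Only the Nekrasov-Shatashvili specializations $f_\beta(1,T)$ enter, as found class by class in \cite{AMP,Chuang}. For $N=1$, with $e^{-\tilde t}=\bQ Q_m$, the sum over $\beta$ in \eqref{refined} is $(e^{smR}-1)(1-e^{-smR+i\lambda_2s})/(e^{s\tilde t}-1)$.

The case of one deformation parameter is $\lambda_1=-\lambda_2=\lambda>0$. With $q=e^{i\lambda}$ we write
\[
f_\beta(q,q^{-1})=\sum_j\Omega_{\beta,j}\,q^j=\sum_{g\ge0}[GV]_{\beta,g}\Big(2\sin\frac\lambda2\Big)^{2g}.
\]
The last denominator in \eqref{full} is now $4\sin^2(s\lambda/2)$. Hence only $[GV]_{\beta,0}=f_\beta(1,1)$ contributes at the double poles $s_n=2\pi n/\lambda$, and it is multiplied by
\[
\frac{2\pi i}{\lambda^2}\,\frac{d}{ds}\left.\frac{e^{-st_\beta}}{s(1-e^{-2\pi is})}\right|_{s=s_n}.
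\]
On a function of $s_n$ we have $\lambda^{-2}d/ds=-(2\pi n)^{-1}\partial_\lambda$. For $\lambda/2\pi$ irrational and not Liouville, the residue sums converge absolutely as before, and
\begin{equation}\label{unrefined}
\Ff-F=\frac1{2\pi i}\sum_{n\ge1}\frac{\partial}{\partial\lambda}\left[\frac{\lambda\,G(2\pi nt/\lambda)}{n^2\,(1-e^{-4\pi^2in/\lambda})}\right],\qquad
G(t)=\sum_\beta[GV]_{\beta,0}\,e^{-t_\beta}.
\end{equation}
For $N=1$, \eqref{U1} gives $G=4\sinh^2(mR/2)/(e^{\tilde t}-1)$, and \eqref{unrefined} reproduces the residues computed in \cite{AS}. For any $N$, the function $G$ is determined to all instanton orders by equations \eqref{fixed} and \eqref{Li2} of the Appendix. It begins with
\[
G=\bQ\,(1-Q_m)^2\sum_{a=1}^N\prod_{b\ne a}\frac{(e_a-Q_me_b)(e_a-e_b/Q_m)}{(e_a-e_b)^2}+O(\bQ^2).
\]

On the other hand, the proposal of \cite{Alim} for this geometry is
\begin{equation}\label{product}
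\prod_\beta\prod_{j\in\mathbb Z}Z^{\rm con}_{\rm np}(\lambda,t_\beta-ij\lambda)^{\Omega_{\beta,j}}.
\end{equation}
The logarithm of the conifold factor $Z^{\rm con}_{\rm np}(\lambda,t)$ is the integral in \eqref{full} with $f_\beta=1$ and $t_\beta=t$ \cite{ASTT,HP}.\footnote{This identifies the K\"ahler parameter of \cite{ASTT,Alim} with $1+it/2\pi$. The branch $it/2\pi$ multiplies the integrand by $e^{-2\pi is}$, which does not affect convergence.} The shift $t_\beta\to t_\beta-ij\lambda$ multiplies the integrand by $e^{ij\lambda s}$. So the logarithm of \eqref{product} is \eqref{full} with every $f_\beta$ split into monomials. Since \eqref{term} was obtained by adding the absolute values of these monomials, the double product converges absolutely in \eqref{domain} and equals $\exp\Ff$. The two proposals thus define the same function for every $N$ and every $\lambda>0$, rational multiples of $2\pi$ included.

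It remains to check that $\Ff$ has the correct weak coupling expansion. Put $\lambda_i=\alpha_i\lambda$ with fixed real $\alpha_i\ne0$, let $\tm>c_N$, and send $\lambda\to0^+$. Let $S$ be the largest element of $\mathbb Z+\frac12$ with $S\lambda\max|\alpha_i|\le\pi$. Move the vertical side of each half-strip to $\re s=S$, collecting the residues at the integers $n<S$. As in \eqref{term}, the remaining integrals add up to at most
\[
C\lambda^{-2}\sum_\beta|\beta|^6e^{(c_N-S\tm)|\beta|},
\]
which is exponentially small in $1/\lambda$. The residue at $s=n$ contributes $\lambda^{-2}n^{-3}x^{n\beta}h_\beta(n\lambda)$, where
\[
h_\beta(\xi)=\frac{\xi^2f_\beta(e^{i\alpha_1\xi},e^{i\alpha_2\xi})}{(1-e^{i\alpha_1\xi})(1-e^{i\alpha_2\xi})}.
\]
By \eqref{degree} and \eqref{bound}, $|h_\beta^{(p)}(\xi)|\le C_p|\beta|^{2p}e^{c_N|\beta|}$ for real $\xi$ with $|\xi|\max|\alpha_i|\le\pi$. The remainders in Taylor's formula can therefore be summed over $\beta$ and $n$. In the Taylor polynomials we extend the sum to all $n$, at an exponentially small cost. For every $p$ this gives
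\begin{equation}\label{asym}
\Ff=\sum_{l<p}\lambda^{l-2}\sum_\beta\frac{h_\beta^{(l)}(0)}{l!}\,{\rm Li}_{3-l}(x^\beta)+O(\lambda^{p-2}),
\end{equation}
which is the genus expansion of \eqref{GVform}. All its coefficients converge in the same domain $\tm>c_N$.

Finally, the assumption of real couplings is necessary. For $N=1$ the degree of $f_\beta(q,q^{-1})$ in $q$ is at most one, and \eqref{full} extends to slightly complex $\lambda$. For $N\ge2$ we show in the Appendix that this degree divided by $|\beta|$ is unbounded. For any non-real $\lambda$ and any K\"ahler parameters, there are then classes whose integrand grows exponentially along the real $s$ axis. Both their integral along ${\cal C}$ and their sum over $n$ in \eqref{GVform} diverge.

\section{Bound on the BPS invariants}\label{sec3}

The classes with $d=(d_1,\dots,d_{N-1})=0$ are given by \eqref{U1} and satisfy \eqref{bound}. From now on $N\ge2$, and $\beta$ runs over classes with $d\ne0$. The coefficient of $x^\beta$ in $F$ is
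\begin{equation}\label{Fbeta}
F_\beta(T_1,T_2)=\sum_{n|\beta}\frac1n\,\frac{f_{\beta/n}(T_1^n,T_2^n)}{(1-T_1^n)(1-T_2^n)}.
\end{equation}
We use one fact about genus zero, proved in the Appendix: there is a constant $c$ such that
\begin{equation}\label{genus0}
g_\beta:=|\beta|^2\sum_{n|\beta}|f_{\beta/n}(1,1)|\le e^{c|\beta|}.
\end{equation}
All suprema below are over the torus $|T_1|=|T_2|=1$, omitting the points where $T_1$, $T_2$ or $T_1/T_2$ is a root of unity.

Fix an integer $0\le p<N$. By the fixed point formula of \cite[Theorem 3.4]{NY1}, the analogue of \eqref{Z} on the blowup of $\mathbb C^2$, with flux $p$ through the exceptional curve, is
\begin{equation}\label{Zhat}
\begin{split}
\widehat Z_p=\sum_{\vec n}&\big(\bQ\,Q_m^{1-N}\big)^{\delta(\vec n)}\prod_{a\ne b}\prod_{w\in L_{ab}}\theta\Big(w\frac{e_b}{e_a}\Big)\\
&\times Z\big(T_1,T_2/T_1;T_1^{n_a}e_a\big)\,Z\big(T_1/T_2,T_2;T_2^{n_a}e_a\big).
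\end{split}
\end{equation}
The sum is over $\vec n\in\mathbb Z^N$ with $\sum n_a=p$, and $\delta(\vec n)=\frac12\sum n_a(n_a-1)$. The set $L_{ab}$ consists of $\frac12(n_a-n_b)(n_a-n_b+1)$ monomials in $T_1,T_2$, whose precise form we do not need. The total number of these monomials is
\begin{equation}\label{Sn}
S(\vec n)=\sum_{a<b}(n_a-n_b)^2=2N\delta(\vec n)+p(N-p).
\end{equation}
The main theorem of Kuhn, Leigh and Tanaka \cite{KLT}, in the case of framed sheaves, states that $\widehat Z_p/Z$ is a series in $\bQ$ and $Q_m$ alone. In particular it equals its value at $V=0$.

By \eqref{large}, the factor in the first line of \eqref{Zhat} is $w_{\vec n}\ell_{\vec n}$, where
\[
w_{\vec n}=\big(\bQ\,Q_m^{1-N}\big)^{\delta(\vec n)}Q_m^{\nu(\vec n)},\qquad \nu(\vec n)=\sum_{a>b}\#L_{ab}.
\]
Here $\ell_{\vec n}$ is a product of $S(\vec n)$ ratios $(1-X)/(1-X')$, and each $X$, $X'$ is a monomial in $T_1^{\pm1},T_2^{\pm1},Q_m,V_a$ containing at least one $V_a$. We compare $\widehat Z_p/Z$ with its value at $V=0$. The factors $Z_{U(1)}^N$ do not depend on $\vec n$ and cancel, leaving
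\begin{equation}\label{blowup}
\sum_{\vec n}w_{\vec n}\big(\ell_{\vec n}\,e^{B_{\vec n}}-1\big)=0,\qquad
B_{\vec n}=\sum_\beta b_\beta\Big(\sum_ad_a(n_{a+1}-n_a)\Big)x^\beta,
\end{equation}
where, for $j\in\mathbb Z$,
\begin{equation}\label{b}
b_\beta(j)=T_1^jF_\beta(T_1,T_2/T_1)+T_2^jF_\beta(T_1/T_2,T_2)-F_\beta(T_1,T_2).
\end{equation}

Give degree one to $Q_m$ and $V_a$, and degree $N$ to $\bQ$. Then $\deg w_{\vec n}=\delta+\nu\ge0$. We have $\delta=0$ only if all $n_a\in\{0,1\}$, and then $\nu=0$ only if the $n_a$ are non-increasing. So there is exactly one flux of degree zero, namely $\omega_p=(1^p,0^{N-p})$. It has $w_{\omega_p}=1$ and $B_{\omega_p}=\sum_\beta b_\beta(-d_p)x^\beta$, with the convention $d_0=0$. The $N$ equations \eqref{blowup} therefore control
\[
E_\beta=\max_{0\le p<N}\ \sup|b_\beta(-d_p)|
\]
in terms of the other fluxes at lower degree. To close the recursion we must bound those fluxes by $E_\beta$. The coefficient of $E_\beta$ in this bound has to be independent of $\beta$, because losing a power of $|\beta|$ at each order would only give a factorial estimate.

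\medskip\noindent\textbf{Lemma.} \emph{For all integers $r_1,\dots,r_{N-1}$,}
\begin{equation}\label{lemma}
\sup\Big|b_\beta\Big(\sum_ar_ad_a\Big)\Big|\le\Big(1+\sum_a|r_a|\Big)^2\,(32E_\beta+g_\beta).
\end{equation}

\noindent\emph{Proof.} We drop the index $\beta$ and assume that $E$ is finite. For $i,j\in J=\{-d_1,\dots,-d_{N-1}\}$ define
\[
H_{ij}=(1-T_1^i)(1-T_2^j)\,F_\beta(T_1,T_2).
\]

Consider first $H=H_{jj}$, which vanishes if $j=0$. Let $j\ne0$. Every $n$ in \eqref{Fbeta} divides $j$, so $H$ is a Laurent polynomial. At a point with $T_1^j=T_2^j=1$, the $n$-th term of $H$ equals $j^2n^{-3}f_{\beta/n}(1,1)$ if $T_1^n=T_2^n=1$, and vanishes otherwise. Hence $|H|\le g$ on this finite set of points. From \eqref{b} one finds
\begin{align*}
T_1^jH(T_1,T_2/T_1)-H(T_1,T_2)&=(1-T_1^j)\big(b(j)-T_2^jb(0)\big),\\
T_2^jH(T_1/T_2,T_2)-H(T_1,T_2)&=(1-T_2^j)\big(b(j)-T_1^jb(0)\big).
\end{align*}
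Let $\varphi_1,\varphi_2\in(0,2\pi)$ be the arguments of $T_1^j$ and $T_2^j$, and suppose that $\varphi_1/\varphi_2$ is irrational. We run the Euclidean algorithm. If $\varphi_1<\varphi_2$ we replace $T_2$ by $T_2/T_1$, and otherwise we replace $T_1$ by $T_1/T_2$. Each step lowers $\varphi_1+\varphi_2$ by $\min(\varphi_1,\varphi_2)$. By the two identities and the continuity of $H$, it changes $|H|$ by at most $2E\min(\varphi_1,\varphi_2)$. These changes telescope, and their total is at most $2E\cdot4\pi$, however many steps are taken. Both angles tend to zero, so the points accumulate on the set $T_1^j=T_2^j=1$. The allowed starting points are dense, and we conclude that on the whole torus
\begin{equation}\label{Hjj}
|H_{jj}|\le8\pi E+g.
\end{equation}

Now put $\Delta_i(l)=b(l+i)-T_1^ib(l)$. For every integer $l$, \eqref{b} gives
\begin{equation}\label{second}
\Delta_i(l+j)-T_2^j\Delta_i(l)=-H_{ij}.
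\end{equation}
Take $l=0$ and subtract the same identity with $i$ and $j$ exchanged. The term $b(i+j)$ cancels, so $|H_{ij}-H_{ji}|\le6E$. Moreover $H_{ij}H_{ji}=H_{ii}H_{jj}$, so at each point at least one of $|H_{ij}|$, $|H_{ji}|$ obeys the bound \eqref{Hjj}. It follows that
\[
|H_{ij}|\le(8\pi+6)E+g\le M:=32E+g .
\]

Let $r=\sum|r_a|$. Since $|\Delta_i(0)|\le2E$, \eqref{second} gives $|\Delta_i(l)|\le2E+rM$ whenever $l$ can be reached from $0$ in at most $r$ steps taken from $\pm J$. Each such step therefore changes $|b|$ by at most $2E+rM$. Hence $|b(\sum r_ad_a)|\le E+r(2E+rM)\le(1+r)^2M$. \hfill$\square$

\medskip
We can now solve the recursion. For a series $A$ in $\bQ Q_m^{1-N}$, $Q_m$, $V_a$, let $\|A\|_D$ be the sum, over its monomials of degree at most $D$, of $\tau^{\deg}$ times the supremum of the modulus of the coefficient. This norm is submultiplicative. By \eqref{genus0} we can choose $0<\tau\le\frac12$ so small that $\sum_\beta g_\beta\tau^{\deg x^\beta}\le1$. We show by induction on $D$ that, for a sufficiently small $\tau$ independent of $D$,
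\begin{equation}\label{induction}
\sum_{\deg x^\beta\le D}E_\beta\,\tau^{\deg x^\beta}\le1 .
\end{equation}
The case $D=0$ is empty. Assume \eqref{induction} for $D-1$. The Lemma and the form of $\ell_{\vec n}$ give
\[
\|B_{\vec n}\|_{D-1}\le33\Big(1+\sum_a|n_{a+1}-n_a|\Big)^2\le66\big(1+NS(\vec n)\big),\qquad
\|\log\ell_{\vec n}\|_D\le4\tau S(\vec n).
\]
For $\vec n\ne\omega_p$ we have $\deg w_{\vec n}\ge\max(1,\delta(\vec n))$. By \eqref{Sn}, there is then a constant $C$ depending only on $N$ such that $\|\ell_{\vec n}e^{B_{\vec n}}-1\|_{D-1}\le e^{C\deg w_{\vec n}}$. These $w_{\vec n}$ have positive degree, so \eqref{blowup} implies
\[
\big\|\ell_{\omega_p}e^{B_{\omega_p}}-1\big\|_D\le\sigma_p(\tau):=\sum_{\vec n\ne\omega_p}(\tau e^C)^{\deg w_{\vec n}} .
\]
The number of fluxes of a given degree grows polynomially, so $\sigma_p(\tau)\to0$ as $\tau\to0$. Taking the logarithm,
\[
\|B_{\omega_p}\|_D\le-\log\big(1-\sigma_p(\tau)\big)+N^2\tau .
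\]
The right-hand side does not depend on $D$. We fix $\tau$ so that it is at most $1/N$ for every $p$. Summing over $p$ gives \eqref{induction} for $D$.

We have shown that $E_\beta$ and $g_\beta$ are at most $\tau^{-N|\beta|}$. Choose $a$ with $d_a\ne0$. By \eqref{Hjj}, the Laurent polynomial $H_\beta=(1-T_1^{d_a})(1-T_2^{d_a})F_\beta$ is bounded by $33\tau^{-N|\beta|}$ on the torus. M\"obius inversion of \eqref{Fbeta} gives
\[
P_\beta:=\frac{(1-T_1^{d_a})(1-T_2^{d_a})}{(1-T_1)(1-T_2)}\,f_\beta=\sum_{n|\beta}\frac{\mu(n)}{n}\,H_{\beta/n}(T_1^n,T_2^n).
\]
So every coefficient of $P_\beta$ is at most $33|\beta|\tau^{-N|\beta|}$ in modulus. The Taylor coefficients of $(1-T)/(1-T^{d_a})$ are $0$ or $\pm1$, and hence every coefficient of $f_\beta$ is at most $\|P_\beta\|$ in modulus. By \eqref{degree}, both $P_\beta$ and $f_\beta$ have $O(|\beta|^4)$ terms. Therefore $\|f_\beta\|=O(|\beta|^9\tau^{-N|\beta|})$, which proves \eqref{bound}.

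\section{Conclusions}

We have studied the CY geometry that engineers the $5D$ $U(N)$ ${\cal N}=2^*$ theory, for arbitrary rank and two deformation parameters. The blowup equations relate the free energy at $(\lambda_1,\lambda_2)$ to its values at $(\lambda_1,\lambda_2-\lambda_1)$ and $(\lambda_1-\lambda_2,\lambda_2)$. Following these substitutions along the Euclidean algorithm, we bounded all refined BPS invariants exponentially. As a result the contour integral formula defines a smooth function at large volume for all real non-zero couplings. Its asymptotic series is the genus expansion \eqref{asym}, and its non-perturbative parts are \eqref{refined} and \eqref{unrefined}. For one deformation parameter it coincides with the absolutely convergent product \eqref{product}, and for $N=1$ this is the result of \cite{AS}.

We have not determined the best value of $c_N$. We have also taken \eqref{full} as the definition of the completion, following \cite{Chuang,Alim}; the M-theory derivation in \cite{HP} assumes rigid curves. For $N\ge2$ we do not claim that $\Ff$ is a Borel sum of the genus expansion, or that it agrees with completions defined by spectral theory.

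\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\paragraph{Genus zero.}
We prove \eqref{genus0} by taking the classical limit of a Dyson-Schwinger equation of the kind introduced in \cite{qq}. Set $T_1=T_2^{-1}=e^\varepsilon$, regard $Q_m$ and $V_a$ as small complex numbers, and treat $Z$ as a formal series in $\bQ$. Now $\cN_{ba}=\cN_{ab}^*$, and $\cN_{aa}$ is the sum of $e^{\varepsilon h}+e^{-\varepsilon h}$ over the hook lengths $h$ of $Y_a$. The factors of \eqref{Z} thus come in pairs, which we write as
\[
\theta(e^v)\theta(e^{-v})=-\frac{\kappa_{aa}(v)}{v^2},\qquad
\theta\Big(e^v\frac{e_b}{e_a}\Big)\theta\Big(e^{-v}\frac{e_a}{e_b}\Big)=Q_m\,\kappa_{ab}(v)\quad(a\ne b).
\]
The functions $\kappa_{ab}(v)=\kappa_{ba}(-v)$ are holomorphic and non-zero for $|v|\le3$ and $(Q_m,V)$ near the origin.

Assign the position $z_\square=\varepsilon(j-i)$ to the box $(i,j)$, and define
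\[
\cY_a(z)=z\prod_{\square\in Y_a}\Big(1-\frac{\varepsilon^2}{(z-z_\square)^2}\Big)=z+\eta_a(z),\qquad
\eta_a(z)=\sum_{j\ge1}\eta_{a,j}z^{-j}.
\]
The zeros of $\cY_a$ are at the addable boxes and its poles at the removable boxes, and all of them are simple. We have $\eta_{a,j}\in\varepsilon^{j+1}\mathbb Z$ and $\eta_{a,1}=-\varepsilon^2|Y_a|$. Let
\begin{equation}\label{U}
U_a(z)=\prod_b\kappa_{ab}(-z)\,\exp\left[-\oint_{|v|=1}\frac{dv}{2\pi i}\,\frac{\kappa_{ab}'(v-z)}{\kappa_{ab}(v-z)}\,\log\Big(1+\frac{\eta_b(v)}{v}\Big)\right].
\end{equation}
For small $\varepsilon$, the $b$-th factor is the product of $\kappa_{ab}(v-z)$ over the zeros $v$ of $\cY_b$, divided by the same product over its poles.

Let $W$ be a term of \eqref{Z}, and let $W_+$ be the term obtained by adding to $Y_a$ a box at position $z_0$. Put $\zeta=e^\varepsilon-2+e^{-\varepsilon}$. For $b\ne a$, $\cN_{ab}$ increases by $e^{-z_0}(1+\zeta K_b)$. The character $\cN_{aa}$ increases by the same expression with $b=a$, plus its conjugate, plus $\zeta$. Also, $1+\zeta K_b$ is the sum of $e^v$ over the zeros of $\cY_b$ minus the sum over its poles. So the product of the $\kappa$ factors gets multiplied by $\gamma\,U_a(z_0)$, where $\gamma=\kappa_{aa}(\varepsilon)/\kappa_{aa}(0)$. By Kerov's formula \cite{Kerov}, the old product of hook lengths divided by the new one is $\pi_0=\Res_{z_0}\cY_a^{-1}$. Thus
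\[
W_+=-\bQ\,\gamma\,U_a(z_0)\,\pi_0^2\,\varepsilon^{-2}\,W .
\]
The new function $\cY_a^+$ has residue $-\varepsilon^2/\pi_0$ at $z_0$, and therefore
\begin{equation}\label{box}
W_+\Res_{z_0}\cY_a^+=\bQ\,\gamma\,W\,U_a(z_0)\Res_{z_0}\cY_a^{-1}.
\end{equation}

Let ${\cal R}$ be the ring of formal series in $\varepsilon$ and the $\eta_{a,j}$, with weights $1$ and $j+1$ respectively. For $A\in{\cal R}$ set $\langle A\rangle=Z^{-1}\sum_{\vec Y}W_{\vec Y}A(\vec Y)$, an element of $\mathbb C((\varepsilon))[[\bQ]]$. The coefficient $\eta_{a,j}$ is the sum of the residues of $z^{j-1}\cY_a$. Summing \eqref{box} over diagrams and boxes, we obtain
\begin{equation}\label{DS}
\langle\eta_{a,j}A\rangle=\bQ\,\Big\langle\gamma\,[z^{-j}]\,\frac{A^z\,U_a(z)}{\cY_a(z)}\Big\rangle .
\end{equation}
Here $A^z$ is obtained from $A$ by $\cY_a(v)\to\cY_a(v)\big(1-\varepsilon^2/(v-z)^2\big)$. The numerator is expanded in non-negative powers of $z$, the factor $1/\cY_a$ is expanded at infinity, and $[z^{-j}]$ extracts a coefficient. The expression inside the right-hand bracket is an element of ${\cal R}$ whose terms have weight at least $j-1$. Modulo $\varepsilon$ it equals $A\,\Phi_{a,j}$, where $\Phi_{a,j}(\eta)=[z^{-j}]\,U_a/\cY_a$.

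Consider now the classical equation
\begin{equation}\label{fixed}
\eta_{a,j}=\bQ\,\Phi_{a,j}(\eta),\qquad\text{that is}\qquad \eta_a(z)=\bQ\left[\frac{U_a(z)}{z+\eta_a(z)}\right]_{<0}.
\end{equation}
On the ball $\sum_{a,j}|\eta_{a,j}|<\frac12$, the function \eqref{U} is holomorphic and uniformly bounded for $|z|\le2$. The Laurent coefficients of $1/(z+\eta_a)$ have $\ell^1$ norm at most $2$. So $\Phi$ is a bounded holomorphic map from this ball to $\ell^1$, and for small $\bQ$ the map $\bQ\Phi$ is a contraction of the ball of radius $\frac14$. Its fixed point $\eta^*$ is holomorphic in $(\bQ,Q_m,V)$ near the origin. Iterating from $\eta=0$, and using that $\Phi_{a,j}$ has weight at least $j-1$, one finds $\eta^*_{a,j}=O(\bQ^{(j+1)/2})$. Every $A\in{\cal R}$ can therefore be evaluated at $\varepsilon=0$, $\eta=\eta^*$, giving a series $A^*\in\mathbb C[[\bQ]]$.

We claim that $\langle A\rangle=A^*+O(\varepsilon)$ at each order in $\bQ$. Write $A=A_0(\varepsilon)+\sum\eta_{a,j}A_{a,j}$ and apply \eqref{DS}. The resulting sum over $j$ converges in ${\cal R}$ by the weight bound. If the claim holds for all elements of ${\cal R}$ modulo $\bQ^l$, then modulo $\bQ^{l+1}$ we get
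\[
\langle A\rangle=A_0(0)+\sum_{a,j}\bQ\,\Phi_{a,j}(\eta^*)A^*_{a,j}+O(\varepsilon)=A^*+O(\varepsilon).
\]
The claim follows by induction from $l=0$. For $A=\sum_a\eta_{a,1}$ we have $\langle A\rangle=-\varepsilon^2\bQ\,\partial_{\bQ}F$. The coefficient of $\bQ^k$ in $F$, multiplied by $\varepsilon^{2k}$, is jointly holomorphic in $(\varepsilon,Q_m,V)$ near the origin. We may thus take $\varepsilon\to0$ term by term in \eqref{GVform}, with the result
\begin{equation}\label{Li2}
\sum_\beta k\,f_\beta(1,1)\,{\rm Li}_2(x^\beta)=\sum_{a=1}^N\eta^*_{a,1}.
\end{equation}
The right-hand side is holomorphic near the origin, so its Taylor coefficients grow at most exponentially. Since $k\ge1$, M\"obius inversion gives the same for $f_\beta(1,1)$. This proves \eqref{genus0}.

As a check, for $N=1$ two iterations of \eqref{fixed} give
\[
\eta^*_{1,1}=\bQ(1-Q_m)^2+\bQ^2\Big(2Q_m(1-Q_m)^2+\tfrac14(1-Q_m^2)^2\Big)+O(\bQ^3),
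\]
in agreement with \eqref{U1}.

\paragraph{Complex coupling.}
We show that for $N\ge2$ the degree of $f_\beta(q,q^{-1})$ is not $O(|\beta|)$. Setting $V_2=\dots=V_{N-1}=0$ reduces the question to $N=2$. Suppose that the degree is $O(|\beta|)$, and fix $q$ with $|q|>1$. By \eqref{bound}, the series \eqref{GVform} then converges in a polydisc, and so does $Z$. Fix a small non-zero $Q_m\notin q^{\mathbb Z}$. The coefficients $Z_k$ of $\bQ^k$ are then holomorphic in $\rho=e_2/e_1$ on a disc independent of $k$. We obtain a contradiction by showing that $Z_k$ has a pole at $\rho=q^{1-k}$.

Put $\phi(w)=\theta(w)\theta(1/w)$, which has a double pole at $w=1$. Apart from a common power of $Q_m$, a term of $Z_k$ is
\[
\prod_h\phi(q^h)\prod_{w\in\cN_{12}}\phi(\rho w),
\]
where $h$ runs over the hook lengths of both diagrams. By \eqref{Nab}, $q^{k-1}$ occurs in $\cN_{12}$ only if $Y_1$ is a single column and $Y_2$ a single row, of lengths $l$ and $k-l$. For $0<l<k$,
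\[
\cN_{12}=q^{k-1}+q^{-1}+\sum_{i=0}^{l-2}q^i+\sum_{i=0}^{k-l-2}q^i,
\]
while $\cN_{12}=\sum_{i=0}^{k-1}q^i$ for $l=0$ and $l=k$. In each of these $k+1$ cases, the factors multiplying $\phi(\rho q^{k-1})$ take at $\rho=q^{1-k}$ the same non-zero value $\phi(q^k)\prod_{h=1}^{k-1}\phi(q^h)^2$. The double poles therefore add up, and $Z_k$ is singular at this point.

\end{document}
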